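# An infrared bound on the capacity of entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of entanglement, the variance of the modular Hamiltonian, obeys an area law in many solvable conformal theories. For general interacting systems the best available bound is the area divided by the spectral gap $\Delta$, which turns into a volume law at a critical point. We derive an exact sum rule, valid at each momentum, for the modular Hamiltonian of a half space in any translation invariant gapped ground state. It bounds the capacity by the area times $\int dp/\varepsilon(p)$, where $\varepsilon(p)$ is the lowest excitation energy at momentum $p$. For a relativistic spectrum this replaces $1/\Delta$ by $\log(1/\Delta)$. The XY chain attains the bound, including its leading coefficient. For arbitrary gapped chains we improve $1/\Delta$ to $\Delta^{-2/3}$. Finally, we construct a lattice free scalar field, in two or more space dimensions, whose entropy obeys the area law while its capacity exceeds it by a logarithm.

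## 1 Introduction

The entanglement entropy $S_{EE}$ is the mean of the modular Hamiltonian $K=-\log\rho$, and the capacity of entanglement $C_E$ is its variance [1]. De Boer, Järvelä and Keski-Vakkuri [2] found evidence that $C_E$ has an area law in conformal theories and tracks $S_{EE}$. In spin chains near criticality they found a logarithm instead. Their evidence comes from cases where the Rényi entropies or $K$ itself can be computed. We ask how much of this behaviour follows from locality and the excitation spectrum alone.

General results are known for gapped systems. Anshu, Harrow and Soleimanifar bounded the entanglement spread by the square root of the boundary area, up to logarithms [3]. The marginal moment lemma in section 3 of OpenAI's recent proof of the two-dimensional area law [4] implies, for regions of any shape,

$$C_E\le {\rm const}\cdot |\partial A|/\Delta .\tag{1.1}$$

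This is the strongest general bound we know of, and it is far from the behaviour seen in [2]. In a nearly critical chain it allows a power of $1/\Delta$. On a critical cylinder of circumference $W$, where $\Delta\sim1/W$, it allows the volume $W|\partial A|$. Thermodynamic arguments do reach critical systems [5], but they bound the entropy rather than the variance.

Our main result is that, for a planar cut in a translation invariant gapped ground state,

$$\boxed{\;C_E\le m\int_{-\pi}^{\pi}\frac{dp}{2\pi\,\varepsilon(p)},\qquad m\le\frac94 J\;}\tag{1.2}$$

Here $J\propto|\partial A|$ is the total coupling across the cut, and $\varepsilon(p)$ is any even lower bound on the excitation energy at momentum $p$ normal to the cut. The choice $\varepsilon=\Delta$ returns (1.1). A relativistic spectrum gives $|\partial A|\log(1/\Delta)$. No integrability, conformal symmetry or locality of $K$ is assumed, and the gap may be arbitrarily small.

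Two ingredients are borrowed. Bounding a fluctuation by an f-sum rule is the method of Bijl and Feynman [6]. Using functions of $\rho$ as trial operators, and spreading them over nested cuts to lower their energy, appears in [4]. The new step is an exact orthogonality relation between different cuts, which fixes the f-sum of $K$ at every momentum.

Section 2 sets up the notation and section 3 derives the sum rule. Section 4 proves (1.2) and its consequences. Section 5 shows that the XY chain saturates the bound. Section 6 shows that in higher dimensions the capacity need not track the entropy. We close with a discussion, and operator domains are treated in the appendix.

## 2 Definitions and relations

### 2.1 The systems

Consider an infinite chain of $n$-dimensional sites, with formal Hamiltonian

$$\sum_{x\in\mathbb Z}(g_x+h_x),\qquad h_x=\sum_\alpha A_\alpha\otimes B_\alpha,\qquad \sum_\alpha\|A_\alpha\|\,\|B_\alpha\|\le J .\tag{2.1}$$

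The on-site terms $g_x$ are uniformly bounded. The Hermitian operators $A_\alpha$ and $B_\alpha$ act on sites $x$ and $x+1$, and may depend on $x$.

This includes finite range spin systems in $D$ space dimensions on the cylinder $\mathbb Z\times\mathbb Z_W^{D-1}$. One takes a "site" to be a slab as thick as the interaction range. Then

$$J\le J_0|\partial A|,\qquad |\partial A|=W^{D-1},\tag{2.2}$$

with $J_0$ independent of $W$.

We work in the Hilbert space $\mathcal H$ built on a ground state $\Omega$, where the Hamiltonian is an operator $H\ge0$ with $H\Omega=0$. We assume that zero is a simple eigenvalue, separated from the rest of the spectrum by a gap $\Delta>0$. Pure symmetry breaking ground states are allowed. We write

$$\mathcal E(\xi,\eta)=\langle H^{1/2}\xi,H^{1/2}\eta\rangle$$

for the energy form. It vanishes when either argument is $\Omega$.

### 2.2 The modular Hamiltonian of a half space

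By Matsui's theorem [7], such a ground state is split. This means that for every $x$ we have $\mathcal H=\mathcal H_{\le x}\otimes\mathcal H_{>x}$, with the observables of each half acting irreducibly on their factor. There is thus a Schmidt decomposition

$$\Omega=\sum_i\sqrt{\lambda_i}\,|i\rangle|i\rangle,\qquad\lambda_i>0 .$$

Let $\rho_x,\rho'_x$ be the left and right density matrices, and $K_x,K'_x$ their modular Hamiltonians. For a real function $f$ put $f_i=f(-\log\lambda_i)$, and let $f(K_x)=\sum_if_i|i\rangle\langle i|$, and likewise on the right. Then

$$f(K_x)\Omega=f(K'_x)\Omega .\tag{2.3}$$

We will study the vectors

$$\xi^f_x=\big(f(K_x)-\langle f(K_x)\rangle\big)\Omega ,$$

which are orthogonal to $\Omega$. For $f(K)=K$ we drop the superscript. The capacity across the cut $x$ is $C_E=\|\xi_x\|^2$.

## 3 A sum rule for the modular Hamiltonian

Translation invariance is not needed until section 3.3.

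### 3.1 Energy overlaps between cuts

Let $f$ be bounded and let $x\le y$. Put $F=f(K_x)$ and $G=f(K'_y)$. These operators commute, since $F$ acts on sites $\le x$ and $G$ on sites $>y$. By (2.3),

$$\mathcal E(\xi^f_x,\xi^f_y)=\mathcal E(F\Omega,G\Omega)-\mathcal E(FG\Omega,\Omega).\tag{3.1}$$

Split $H$ into the Hamiltonians of the left, middle and right regions, the bonds joining them, and a constant. The appendix justifies this splitting. A piece $X$ contributes to (3.1) the amount

$$\langle F\Omega,XG\Omega\rangle-\langle FG\Omega,X\Omega\rangle .$$

If $X$ commutes with $G$, this is zero. If $X$ commutes with $F$, it equals $\langle X\Omega,FG\Omega\rangle-\langle FG\Omega,X\Omega\rangle$, which is imaginary.

For $x<y$ every piece commutes with $F$ or with $G$. For $x=y$ the only exception is $h_x$, whose contribution we evaluate in the Schmidt basis. The result is

$$\boxed{\;{\rm Re}\,\mathcal E(\xi^f_x,\xi^f_y)=\delta_{xy}\,m_x[f]\;}\tag{3.2}$$

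with

$$m_x[f]=-\frac12\sum_{ij}\sqrt{\lambda_i\lambda_j}\;h_{ij}\,(f_i-f_j)^2,\qquad h_{ij}=\sum_\alpha(A_\alpha)_{ij}(B_\alpha)_{ij}.\tag{3.3}$$

The vectors $\xi_x$ of nearby cuts can be almost parallel in $\mathcal H$. In the real part of the energy form they are exactly orthogonal.

To estimate (3.3), note that $|h_{ij}|$ is symmetric. Its row sums are at most $J$ by the Cauchy–Schwarz inequality. Hence, for any $w_i\ge0$,

$$\sum_{ij}(w_i+w_j)|h_{ij}|\le2J\sum_iw_i .\tag{3.4}$$

Let $f$ have Lipschitz constant at most one, and put $u=\frac12\log(\lambda_i/\lambda_j)$. Then

$$\frac12\sqrt{\lambda_i\lambda_j}\,(f_i-f_j)^2\le(\lambda_i+\lambda_j)\frac{u^2}{\cosh u}\le\frac98(\lambda_i+\lambda_j).\tag{3.5}$$

The last step uses $\cosh u\ge1+\frac{u^2}2+\frac{u^4}{24}\ge\big(\frac12+\frac1{\sqrt6}\big)u^2$. Together with (3.4) this gives

$$0\le m_x[f]\le\frac94J .\tag{3.6}$$

We can now remove the boundedness assumption. Take $f_\Lambda(K)=\min(K,\Lambda)$. By (3.4), (3.5) and dominated convergence, $m_x[f_\Lambda-f_{\Lambda'}]\to0$ as $\Lambda,\Lambda'\to\infty$. Since $\Delta\|\xi_x^f\|^2\le m_x[f]$, the vectors $\xi_x^{f_\Lambda}$ converge both in norm and in the energy form. Comparing Schmidt components shows that $S_{EE}$ is finite and that the limit is $\xi_x$. Thus (3.2), (3.3) and (3.6) also hold for $f(K)=K$. We call the corresponding coefficient $m_x$.

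### 3.2 Neighbouring cuts

The operators $K_x$ and $K'_{x+1}$ commute, so $Y=K'_{x+1}-K_x$ is an ordinary random variable in the state $\Omega$. Let $e_j$ be the left Schmidt vectors of the cut $x+1$. In $e^Y=\rho_x(\rho'_{x+1})^{-1}$ the inverse cancels the Schmidt weights, so

$$\langle e^Y\rangle=\sum_j\langle e_j|\rho_x\otimes\mathbb 1_{x+1}|e_j\rangle\le n .$$

Exchanging left and right gives $\langle e^{-Y}\rangle\le n$. The function $t\mapsto\cosh\sqrt t$ is convex, so Jensen's inequality gives $\cosh\langle Y^2\rangle^{1/2}\le n$. Since $\xi_{x+1}-\xi_x=(Y-\langle Y\rangle)\Omega$, we obtain

$$\|\xi_{x+1}-\xi_x\|\le b,\qquad b=\log2n .\tag{3.7}$$

### 3.3 The sum rule

Now let the Hamiltonian and the state be translation invariant, with translation operator $e^{iP}$. Then $\xi^f_x=e^{iPx}\xi^f_0$, and we can drop the index on $m_x$.

Let $\nu_f(dE,dp)$ be the joint spectral measure of $(H,P)$ in the vector $\xi_0^f$. Its total mass is the variance of $f(K)$. Equation (3.2) says that

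$$\int E\cos(px)\,d\nu_f=\delta_{x0}\,m[f]\qquad(x\in\mathbb Z).$$

A finite measure on the circle is determined by its Fourier coefficients. So for every even measurable function $\varphi\ge0$,

$$\boxed{\;\int E\,\varphi(p)\,d\nu_f=m[f]\int_{-\pi}^\pi\frac{dp}{2\pi}\,\varphi(p)\;}\tag{3.8}$$

After symmetrizing in $p$, the energy weighted spectral density of $K$ is therefore exactly flat in momentum.

## 4 Upper bounds on the capacity of entanglement

### 4.1 The infrared bound

Suppose that the joint spectrum of $(H,P)$ on $\Omega^\perp$ satisfies

$$E\ge\varepsilon(p),\qquad\varepsilon(p)=\varepsilon(-p)\ge\Delta ,\tag{4.1}$$

and define

$$\tau=\int_{-\pi}^\pi\frac{dp}{2\pi\,\varepsilon(p)}\le\frac1\Delta .$$

On the support of $\nu_f$ we have $1\le E/\varepsilon(p)$. Taking $\varphi=1/\varepsilon$ in (3.8) gives

$${\rm Var}\,f(K)\le\tau\,m[f]\tag{4.2}$$

for bounded $f$ and for $f(K)=K$. With (3.6), this proves (1.2).

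Condition (4.1) is needed only in the symmetric sector. Indeed, transverse translations and unbroken on-site unitary symmetries factorize across the cut and fix $\Omega$. They therefore commute with $\rho_x$ and fix $\xi^f_x$.

For chains it is enough to know the spectrum near $p=0$. Equation (3.7) reads $\int4\sin^2(p/2)\,d\nu\le b^2$, which controls the weight at large momentum. Applying (3.8) to the rest gives, for any $0<p_0\le\pi$,

$$C_E\le m\int_{-p_0}^{p_0}\frac{dp}{2\pi\,\varepsilon(p)}+\frac{b^2}{4\sin^2(p_0/2)} .\tag{4.3}$$

### 4.2 The area law near criticality

Assume the Landau criterion $E\ge v|p|$, the lattice form of the relativistic spectrum condition, and let $\Delta\le\pi v$. Taking $\varepsilon=\max(\Delta,v|p|)$, we find

$$\boxed{\;C_E\le\frac{m}{\pi v}\Big(1+\log\frac{\pi v}\Delta\Big)\le\frac{9J_0}{4\pi v}\,|\partial A|\Big(1+\log\frac{\pi v}{\Delta}\Big)\;}\tag{4.4}$$

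For a critical system on a cylinder, with $v$ fixed and $\Delta\ge{\rm const}/W$, this gives $C_E=O(W^{D-1}\log W)$. The bound (1.1) gives $O(W^D)$. Finitely many additional linear gapless points in the Brillouin zone change only the coefficient.

If instead $E\ge v|p|^z$, the same integral gives

$$\tau\le\frac{z\,v^{-1/z}}{\pi(z-1)}\,\Delta^{-(1-1/z)}\quad(z>1),\qquad \tau\le\frac{\pi^{-z}}{v(1-z)}\quad(0<z<1).$$

Every finite dynamical exponent thus improves on (1.1). For $z<1$ the capacity obeys a strict area law, uniformly in the gap.

### 4.3 Rényi entropies and tails of the spectrum

Since (4.2) holds for all bounded $f$, it controls more than the variance. We use the standard doubling argument [8], which [4] applies with $1/\Delta$ in place of $\tau$.

Let $g=\min(K,\Lambda)$, $f=e^{sg/2}$ and $Z(s)=\langle e^{sg}\rangle$, with $|s|\le\frac12$. Put $w_i=\lambda_ie^{sg_i}$ and $t=\frac14|\log(\lambda_i/\lambda_j)|$. Then $|g_i-g_j|\le4t$ and $|\log(w_i/w_j)|\ge2t$, so

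$$\frac12\sqrt{\lambda_i\lambda_j}\,(f_i-f_j)^2\le(w_i+w_j)\frac{\sinh^2(st)}{\cosh t}\le2s^2(w_i+w_j).$$

The last step uses $\cosh(2st)-1\le4s^2(\cosh t-1)$. Equations (3.4) and (4.2) now give

$$Z(s)-Z(s/2)^2\le4J\tau s^2Z(s).$$

When $8J\tau s^2\le1$, this implies $\log Z(s)\le2\log Z(s/2)+8J\tau s^2$. We iterate, use $2^k\log Z(2^{-k}s)\to s\langle g\rangle$, and let $\Lambda\to\infty$. The result is

$$\log\big\langle e^{s(K-S_{EE})}\big\rangle\le16J\tau s^2,\qquad|s|\le s_*=\min\Big(\frac12,\frac1{\sqrt{8J\tau}}\Big).\tag{4.5}$$

Hence the Rényi entropies obey $|S_\alpha-S_{EE}|\le16J\tau|\alpha-1|$ for $|\alpha-1|\le s_*$. Markov's inequality gives

$${\rm Prob}\big(|K-S_{EE}|>w\big)\le2e^{2-s_*w}.$$

Under the Landau criterion, the entanglement spectrum is therefore concentrated in a window of width $O\big(\sqrt{|\partial A|\log(1/\Delta)}\big)$ as $\Delta\to0$.

### 4.4 Chains with no assumption on the dispersion

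In one dimension we can improve (1.1) using only the gap, without translation invariance. Let $\bar\xi=\ell^{-1}\sum_{x=0}^{\ell-1}\xi_x$ and $M=9J/4$. By (3.2) and (3.6),

$$\Delta\|\bar\xi\|^2\le\mathcal E(\bar\xi,\bar\xi)\le M/\ell .$$

By (3.7), $\|\xi_0-\bar\xi\|\le b(\ell-1)/2$. Thus

$$\sqrt{C_E}\le\sqrt{\frac M{\ell\Delta}}+\frac{b(\ell-1)}2 .$$

Choose $\ell=\lceil t\rceil$ with $t^3=M/(b^2\Delta)$. The right side is then at most $\frac32bt$. Since $(9/4)^{5/3}<4$, every gapped chain satisfies

$$C_E\le4\Big(\frac{J\log2n}\Delta\Big)^{2/3}.\tag{4.6}$$

## 5 The capacity of entanglement in the XY chain

### 5.1 Saturation of the bound

Take one of the two pure ground states of the zero field XY chain,

$$h_x=-(1+\gamma)\sigma^x_x\sigma^x_{x+1}-(1-\gamma)\sigma^y_x\sigma^y_{x+1},\qquad g_x=0,\qquad0<\gamma<1 .$$

We use two standard parts of its exact solution.

First, the excitations consist of an even number of free fermions, with energies $4\sqrt{\cos^2q+\gamma^2\sin^2q}$ [9]. For an even number of momenta, $|\sin\sum q_i|\le\sum|\cos q_i|$. So (4.1) holds with

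$$\varepsilon(p)=\max(8\gamma,4|\sin p|).$$

Second, the chain decouples into two Ising chains, whose modular Hamiltonians are known from corner transfer matrices [10]. Up to constants,

$$K_0=\kappa\sum_{x\ge1}x\,h_{-x},\qquad K'_0=\kappa\sum_{x\ge1}x\,h_x,\qquad\kappa=\frac{I(k')}{1+\gamma}.\tag{5.1}$$

Here $k=(1-\gamma)/(1+\gamma)$, $k'=\sqrt{1-k^2}$, and $I$ is the complete elliptic integral of the first kind. The nonzero single particle levels are $j\eta$, with $j\ge1$ and $\eta=\pi I(k')/I(k)$.

As $\gamma\to0$ we have $\eta\simeq\pi^2/\log(4/\gamma)$. The exact capacity is then

$$C_E=\sum_{j\ge1}\frac{(j\eta)^2}{4\cosh^2(j\eta/2)}=\frac{\pi^2}{6\eta}+O(1)=\frac16\log\frac1\gamma+O(1).\tag{5.2}$$

This is half the leading result of [2] for a block with two ends.

To evaluate our bound, write (3.3) as

$$m=\frac12\sum_\alpha\big\langle[K_0,A_\alpha]\,[B_\alpha,K'_0]\big\rangle .$$

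Only the $x=1$ terms of (5.1) survive in the commutators. They give

$$m=-2\kappa^2(1-\gamma^2)\Big[(1+\gamma)\langle\sigma^x_{-1}\sigma^z_0\sigma^z_1\sigma^x_2\rangle+(1-\gamma)\langle\sigma^y_{-1}\sigma^z_0\sigma^z_1\sigma^y_2\rangle\Big].$$

Both correlators are fermion bilinears at distance three. As $\gamma\to0$, each tends to its XX value $2\sin(3\pi/2)/(3\pi)=-2/(3\pi)$. Also $\kappa\to\pi/2$, so

$$m\to2\pi/3 .$$

Equation (4.3) with $p_0=\pi/2$ now gives

$$C_E\le\frac m{4\pi}\log\frac1\gamma+O(1)=\Big(\frac16+o(1)\Big)\log\frac1\gamma .$$

This matches (5.2). Neither the logarithm nor its coefficient $m/\pi v$ can be improved. A stack of $|\partial A|$ decoupled chains shows that the order $|\partial A|\log(1/\Delta)$ is attained in every dimension.

### 5.2 A bound on the central charge

Consider translation invariant chains with fixed $n$ and $J$ that approach a critical point. Suppose that $E\ge v|p|$ on a fixed interval $|p|\le p_0$. Suppose also that they obey the conformal scaling law $C_E=(c/6+o(1))\log(1/\Delta)$, which we take as an input. Then (4.3) implies

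$$c\,v\le\frac6\pi\liminf m\le\frac{27}{2\pi}J ,\tag{5.3}$$

whatever the local dimension. The first inequality is an equality at the XX point, where $c=1$ and $v=4$.

## 6 Violation of the area law

The stacked chains are anisotropic, and their entropy also has a logarithm. One might hope that isotropy and an entropic area law would remove the logarithm from (4.4). The following example shows that this fails for lattice bosons. Its sites are oscillators, so we treat it directly, without using section 4.

### 6.1 A dressed free scalar

On $\mathbb Z\times\mathbb Z_W^{D-1}$, with $D\ge2$ and $N=W^{D-1}$, take

$$H_0=\frac12\sum_r\Big[\pi_r^2+W^{-2}\phi_r^2+\sum_{a=1}^D(\phi_{r+e_a}-\phi_r)^2\Big],$$

with ground state $\Omega_0$. Give each bond $(r,r+e_a)$ two qutrits, one at each end, and define

$$\chi_0=|00\rangle,\qquad\chi_1=\frac{|11\rangle+|22\rangle}{\sqrt2}.$$

Add the term $2\sqrt D\,(1-|\chi_0\rangle\langle\chi_0|)$ on every bond. Then conjugate the Hamiltonian by commuting bond unitaries, which rotate $\chi_0$ into $\cos\theta(\phi_r)\chi_0+\sin\theta(\phi_r)\chi_1$. We choose $0<\theta<\pi/2$ with

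$$\sin^2\theta(\phi)=\frac12\Big(1+\frac\phi{\sqrt{1+\phi^2}}\Big).$$

The new Hamiltonian is translation invariant and of finite range. Its low energy spectrum is that of the free scalar. All excitations obey $E\ge\max(1/W,\,2|\mathbf p|/\pi)$, where $\mathbf p$ is the full momentum.

Only the $N$ unitaries that cross the cut affect the Schmidt spectrum. They are controlled by the fields in the last layer on the left. For $s\in\{0,1\}^N$ put

$$M_s=\prod_r\cos^{1-s_r}\theta(\phi_r)\,\sin^{s_r}\theta(\phi_r),\qquad|s|=\sum_rs_r .$$

The state is equivalent to $\sum_sM_s\Omega_0\otimes\bigotimes_r\chi_{s_r}$. Its right density matrix is

$$\rho=\bigoplus_s\,\varrho_s\otimes2^{-|s|}\mathbb 1_{2^{|s|}},\qquad \varrho_s={\rm Tr}_{\rm left}\,M_s|\Omega_0\rangle\langle\Omega_0|M_s .\tag{6.1}$$

### 6.2 Entropy and capacity

We begin with the entropy. The undressed field decomposes into harmonic chains, labelled by the transverse momentum $\mathbf k$, with masses

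$$\mu_{\mathbf k}^2=W^{-2}+4\sum_a\sin^2(k_a/2).$$

The half-chain entropy of each is at most ${\rm const}\cdot(1+\log_+\mu_{\mathbf k}^{-1})$, by the exact spectrum of [11]. The same estimate holds for its value of $\langle\phi^2\rangle$. For $D\ge2$ the average of this expression over $\mathbf k$ is bounded uniformly in $W$. Hence the undressed entropy is $O(N)$, and $\langle\phi_r^2\rangle=O(1)$.

Now $\sum_s\varrho_s$ is the undressed density matrix. By subadditivity, the qutrits add at most $N\log3$ to its entropy. Therefore

$$S_{EE}\le{\rm const}\cdot W^{D-1}.\tag{6.2}$$

For the capacity, let $t_{s,j}$ be the eigenvalues of $\varrho_s$. By (6.1), $K$ takes the value $-\log t_{s,j}+|s|\log2$ with probability $t_{s,j}$.

The symmetry $\phi\to-\phi$ fixes $\Omega_0$ and exchanges $\sin\theta$ with $\cos\theta$. Flipping all bits of $s$ thus preserves the spectrum of $\varrho_s$, while it reverses the sign of $|s|-N/2$. The two terms in $K$ are consequently uncorrelated, and

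$$C_E\ge(\log2)^2\,{\rm Var}\,|s| .\tag{6.3}$$

The distribution of $s$ is obtained by sampling the Gaussian field and then setting $s_r=1$ independently with probability $\sin^2\theta(\phi_r)$. Let $\Phi=\sum_r\phi_r$, summed over the layer. Gaussian integration by parts gives

$${\rm Cov}(|s|,\Phi)=a\,{\rm Var}\,\Phi,\qquad a=\frac12\big\langle(1+\phi_r^2)^{-3/2}\big\rangle\ge\frac12\big(1+\langle\phi_r^2\rangle\big)^{-3/2}.$$

The coefficient $a$ is bounded below uniformly in $W$. The Cauchy–Schwarz inequality gives ${\rm Var}\,|s|\ge a^2\,{\rm Var}\,\Phi$. Finally,

$${\rm Var}\,\Phi=N\int_{-\pi}^\pi\frac{dp}{4\pi\sqrt{W^{-2}+4\sin^2(p/2)}}\ge\frac N{2\pi}\log W .$$

Inserting this in (6.3), we obtain

$$C_E\ge\frac{(a\log2)^2}{2\pi}\,W^{D-1}\log W .\tag{6.4}$$

Equations (6.2) and (6.4) show that $C_E/S_{EE}$ diverges with $W$. It was observed in [2] that this ratio depends on the regularization. Here even the order of growth of $C_E$ depends on it.

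## 7 Discussion and outlook

Locality fixes the f-sum of the half-space modular Hamiltonian at every momentum. As a result, the area law for the capacity holds up to one logarithm in every gapped, translation invariant spin system that satisfies the Landau criterion. Sections 5 and 6 show that this logarithm does occur.

The example of section 6 has a heuristic continuum reading. A regularization can insert operators on the entangling surface [12]. An operator of dimension $\delta$ inserted in $K$ contributes a term of order $W^{2(D-1)-2\delta}$ to $C_E$. This competes with the area only when $\delta\le(D-1)/2$, and unitarity then leaves only the free scalar. We therefore expect a strict area law for $D\ge2$ when no free scalar is present, but we have not proved it.

Our bounds concern the width of the entanglement spectrum and do not control its mean. They also do not cover a finite interval in a strictly gapless chain. Overlapping translates of an interval are not nested, so (3.2) does not apply to them. We have not determined whether the exponent $2/3$ in (4.6) is optimal.

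## A Operator domains

Fix $x\le y$ and write $\mathcal H=\mathcal H_{\le x}\otimes\mathcal H_M\otimes\mathcal H_{>y}$, where the middle factor is finite dimensional. Let $V=h_x+h_y$, or $V=h_x$ if $x=y$.

The bounded perturbation $H-V$ generates the dynamics with these bonds removed [13]. That dynamics preserves the observable algebra of each region, and hence its weak closure, which consists of all bounded operators on the corresponding factor. A continuous one-parameter automorphism group of such an algebra is generated by a self-adjoint operator. Irreducibility then gives

$$H=H_L+H_M+H_R+V+{\rm const}.$$

The spectrum of a tensor sum is the closure of the sum of the spectra. So $H_L$ and $H_R$ are bounded below, and we may take them nonnegative. For any choice of $x\le y$, the domain of $\mathcal E$ is then

$$\mathcal D={\rm Dom}\,H_L^{1/2}\cap{\rm Dom}\,H_R^{1/2}.$$

First apply this with both cuts at $x$. The bounded operator $f(K_x)$ commutes with $H_R$, and $f(K'_x)$ commutes with $H_L$. By (2.3), $F\Omega$ lies in both domains, and so in $\mathcal D$. The same argument at $y$ gives $G\Omega\in\mathcal D$.

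For general $x\le y$, the operator $G$ commutes with $H_L$ and $F$ commutes with $H_R$. Hence $FG\Omega=G(F\Omega)=F(G\Omega)$ lies in $\mathcal D$. All the steps following (3.1) are therefore valid, with $\langle\xi,X\eta\rangle$ read as $\langle X^{1/2}\xi,X^{1/2}\eta\rangle$ for $X=H_L,H_R$.
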